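\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\Cal}{\mathcal}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Killing Tensors and the Kerr--Newman Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a stationary, axisymmetric solution of the Einstein--Maxwell
equations be given near spatial infinity, asymptotically flat with a
convergent multipole expansion and of non--zero mass. We prove that,
unless it is a Kerr--Newman solution, every Killing tensor of every rank
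is a polynomial in the metric and the two Killing fields. Thus no other
such field has an analogue of Carter's constant that is polynomial in the
momenta, for neutral or for charged particles. The proof continues a
Killing tensor to the complex null cone of spatial infinity. There its
existence determines first the gravitational and then the electromagnetic
multipoles, including the gyromagnetic ratio.
\end{abstract}

\subjclass[2020]{Primary 83C22, 70H06; Secondary 35N10, 37J30, 53B30}

\maketitle

\section{Introduction}

This article concerns the exterior field of an isolated, steadily
rotating, charged body in general relativity, and the motion of test
particles in it. If the field is stationary and axisymmetric, then the
mass, energy and axial angular momentum of a particle are conserved. This
is one quantity short of complete integrability. For geodesics, a further
conserved quantity which is a homogeneous polynomial in the momenta is
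the same thing as a \textit{Killing tensor}, a symmetric tensor field
whose symmetrized covariant derivative vanishes.

The classical example is the Kerr--Newman field. Carter \cite{Carter}
found a quadratic fourth integral for it, and Walker and Penrose
\cite{WP} explained the corresponding Killing tensor. One then asks
whether any other isolated body has such an integral. For rank two this
is closely tied to separation of variables, and large classes of
electrovacuum solutions have been determined, see \cite{Carter2,HM}. For
higher rank there is no comparable theory. The question was taken up by
Brink \cite{Brink} in connection with mapping space--times by
gravitational waves. Her numerical experiments suggested that other
vacuum fields might have integrals of higher degree.

The negative results that followed fix either the rank or the metric. For
one Zipoy--Voorhees metric, integrals of degree up to six were excluded
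in \cite{KM}, and meromorphic integrals in \cite{MPS}. Rank three was
treated for static axisymmetric vacuum metrics in \cite{Vollmer}. Will
\cite{Will} studied the quadratic case in Newtonian gravity and
electrostatics and was led to the problem of two fixed centres. Its
integral does not survive in the relativistic analogue considered in
\cite{MW}.

Our main result, Theorem \ref{thm:main}, answers the question for the
Einstein--Maxwell equations and for all ranks at once. Among stationary,
axisymmetric, asymptotically flat solutions of non--zero mass, only the
Kerr--Newman solutions have a Killing tensor beyond the obvious ones. The
solution need only be given near infinity. We assume no horizon, no
equatorial symmetry, and no inequality between mass, charge and angular
momentum. Consequences, in particular for charged particles, are
collected in Corollary \ref{cor}. We do not treat zero mass, or integrals
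which are not polynomial in the momenta.

The proof takes place on the complex null cone of spatial infinity. There
the field is described by two functions of one variable, a gravitational
and an electromagnetic one. Data of this kind were used for vacuum fields
by B\"ackdahl and Herberthson \cite{BH} and by Friedrich
\cite{Friedrich}. In Proposition \ref{prop:extend} we show that a Killing
tensor has an expansion along this cone. Its first terms determine the
gravitational function and the modulus of the electromagnetic one, see
Proposition \ref{prop:grav}. Here the use of leading parts of integrals
and of monodromy is in the tradition of Poincar\'e and Ziglin
\cite{Ziglin}, and the use of the top coefficient in characteristic
coordinates goes back to Birkhoff, see \cite{Kol}.

The main difficulty is the phase of the electromagnetic function. It
contains infinitely many multipole moments, beginning with the magnetic
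dipole, and a neutral particle feels it only through the field equations.
For a rotating body the next term of the expansion fixes the phase
(Section \ref{2.5}). For a body without angular momentum we have to use
the expansion to all orders (Section \ref{2.6}).

\section{Results}

\subsection{Electrovacuum ends and Killing tensors}\label{2.1}
We use the Weyl--Papapetrou form
$$
g=-f(dt+\omega\,d\varphi)^2+
f^{-1}\big(e^{2\ga}(d\rho^2+dz^2)+\rho^2d\varphi^2\big)
$$
and put $u=z+i\rho$, $v=z-i\rho$, $r^2=uv$ and $\omega=i\varpi$. A
stationary axisymmetric electrovacuum is described by its Ernst
potentials $\Cal E=(1-\xi)/(1+\xi)$ and $\Phi=q/(1+\xi)$, see
\cite{Ernst,HP}. Put
\begin{gather*}
\Theta=1-\xi\bar\xi+q\bar q,\qquad J=\bar\xi\,d\xi-\bar q\,dq,\qquad
\eta=\xi\,dq-q\,d\xi,\\
f=\frac{\Theta}{(1+\xi)(1+\bar\xi)},\qquad
\theta=-\frac{d\Cal E-d\bar{\Cal E}+2\bar\Phi\,d\Phi-2\Phi\,d\bar\Phi}{2f^2}.
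\end{gather*}
For a suitable orientation of $\varphi$, the field equations are
\begin{gather}
X_{uv}-\frac{X_u-X_v}{2(u-v)}=-\frac{J_uX_v+J_vX_u}{\Theta}
\qquad\text{for }X=\xi,q,\label{ernst}\\
\varpi_u=\tfrac12(v-u)\theta_u,\qquad
\ga_u=(u-v)\Theta^{-2}(\xi_u\bar\xi_u-q_u\bar q_u+\eta_u\bar\eta_u),
\label{quad}
\end{gather}
together with \eqref{quad} with $u$ and $v$ exchanged. Here $\bar\xi_u$
means $\partial_u\bar\xi$, and so on. Up to terms of degree at least
three in the potentials,
\begin{equation}\label{theta}
\theta=d(\xi-\bar\xi)+2(\bar\xi\,d\xi-\xi\,d\bar\xi)-(\bar q\,dq-q\,d\bar q).
\end{equation}

By an \textit{asymptotically flat end} we mean such a solution on
$\{r>r_0\}$ for which $\ga$ and $\omega$ vanish on the axis, and $r\xi$
and $rq$ are convergent power series in $z/r^2$ and $1/r^2$, with constant
terms $M\in\mathbb R$ and $Q\in\C$. This is the usual setting for
multipole moments, see \cite{Simon,HP}. The number $M$ is the mass, and
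$Q$ combines the electric and magnetic charges. We increase $r_0$ whenever
convenient, and we always assume that $M\neq0$.

The Kerr--Newman end with rotation parameter $a_*\in\mathbb R$ is given,
up to a translation in $z$, by $\xi=M/\varrho$ and $q=Q/\varrho$, where
$$
\varrho=\frac{r_++r_-}2-ia_*\frac{r_+-r_-}{2\epsilon},\qquad
r_\pm^2=(u\pm\epsilon)(v\pm\epsilon),
$$
and $\epsilon^2=M^2-|Q|^2-a_*^2$. This is holomorphic in $\epsilon^2$,
which may have any sign.

We identify a Killing tensor with the corresponding function of the
momenta. It is \textit{invariant} if it is preserved by $\partial_t$ and
$\partial_\varphi$. It is \textit{trivial} if it is a polynomial with
constant coefficients in $E=-p_t$, $L=p_\varphi$ and $m^2=-g^{-1}(p,p)$.
Carter's tensor is invariant and non--trivial.

\subsection{The null data}\label{2.2}
From now on $u$ and $v$ are independent complex variables, and
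$\bar\xi,\bar q$ denote the holomorphic extensions of the conjugate
potentials. Since $z/r^2=\frac12(u^{-1}+v^{-1})$, we have expansions
$$
\xi=\sum_{k\geq0}a_k\,v^{-k-1/2},\qquad q=\sum_{k\geq0}b_k\,v^{-k-1/2},
\qquad a_k,b_k\in u^{-1/2}\C\{u^{-1}\}.
$$
The coefficients of $\bar\xi$ and $\bar q$ are the series $\bar a_k$ and
$\bar b_k$ with conjugate coefficients. We write $a=a_0$, $b=b_0$,
$\si=a+\bar a$ and $\de=a-\bar a$. By \eqref{quad} and \eqref{theta},
$\ga$ is holomorphic in $(u^{-1},v^{-1})$, and
$$
\ga=\ga_0-\frac{a\bar a-b\bar b}{4v}+O(v^{-2}),\qquad
\varpi=\tfrac12\de\,v^{1/2}+n+O(v^{-1/2})
$$
for functions $\ga_0=O(u^{-2})$ and $n$ of $u$. We replace $u$ by the
coordinate $y=u+O(u^{-1})$ with $dy=e^{2\ga_0}du$, and denote
$y$--derivatives by primes. Then \eqref{quad} gives
\begin{equation}\label{un}
u''=2(a'\bar a'-b'\bar b'),\qquad
n'=(a'\bar a-a\bar a')-\tfrac12(b'\bar b-b\bar b').
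\end{equation}
We call the functions $a(y)=My^{-1/2}+\dots$ and $b(y)=Qy^{-1/2}+\dots$
the \textit{null data} of the end.

\begin{lemma}\label{lem:data}
An end is determined by its null data. For $\al\in\C$, the data
$a=M(y-\al)^{-1/2}$, $b=Q(y-\al)^{-1/2}$ belong to a Kerr--Newman end.
\end{lemma}
\begin{proof}
The data determine $u(y)$ by \eqref{un}. Equation \eqref{ernst} reads
\begin{equation}\label{rec}
X_{yv}+\frac{X_y-u'X_v}{2(v-u)}=-\frac{J_yX_v+J_vX_y}{\Theta}.
\end{equation}
Its coefficient of $v^{-k-3/2}$ expresses $ka_k'$ and $kb_k'$ in terms of
$u$ and the coefficients of lower index. There is no free constant of
integration, since $a_k$ and $b_k$ vanish at infinity.

For Kerr--Newman put $S=\frac12(\sqrt{u+\epsilon}+\sqrt{u-\epsilon})$, so
that $u=S^2+\epsilon^2/(4S^2)$. As $v\to\infty$, the function
$\varrho^2/v$ tends to $y-ia_*$, where $y:=S^2-a_*^2/(4S^2)$. One computes
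$u''=\frac12(M^2-|Q|^2)(y^2+a_*^2)^{-3/2}$. This is \eqref{un}, so $y$ is
the coordinate defined above and $\al=ia_*$. Translation in $z$ adds an
arbitrary real number to $\al$.
\end{proof}

Let $P$ be the momentum conjugate to $y$, and put $L=i\ell$. The mass
shell is $Pp_v+\Om=0$, where
\begin{equation}\label{Om}
\Om=e^{2(\ga-\ga_0)}\left(\frac{(\ell+E\varpi)^2}{(v-u)^2}
-\frac{E^2}{4f^2}+\frac{m^2}{4f}\right).
\end{equation}
Eliminating $p_v$ turns an invariant Killing tensor into a Laurent
polynomial $F=\sum F_jP^j$. Using $v$ as a parameter along geodesics, we
see that
\begin{equation}\label{DF}
F_v+\{F,\Om/P\}=0,\qquad\text{where }\{F,G\}=F_yG_P-F_PG_y.
\end{equation}
In terms of coefficients this says
\begin{equation}\label{coeff}
\partial_vF_{j-2}=\Om F_j'+j\Om'F_j.
\end{equation}

We normalize the momenta by $m^2=E^2-4$, where $E>2$ is a real number,
and we keep $\ell$ as an indeterminate. Then
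$\Om=-1+\sum_{i\geq1}V_iv^{-i/2}$. By the $v$--equations in \eqref{quad},
each $V_i$ is a polynomial in $E,\ell,u,n$, the $a_k$ and $\bar a_k$, and
the products $b_k\bar b_l$. From
$f^{-1}=1+\si v^{-1/2}+(2a\bar a-b\bar b)v^{-1}+\dots$ we get
\begin{equation}\label{V}
\begin{aligned}
V_1&=A:=-\tfrac14(E^2+4)\si,\\
V_2&=\ka:=-\tfrac32(E^2+1)a\bar a+\tfrac14(E^2+2)b\bar b,\\
V_3&=-\tfrac14(E^2+4)(a_1+\bar a_1)+E^2\de\,n+
(\text{a polynomial in }E,\ell,a,\bar a,b\bar b).
\end{aligned}
\end{equation}
For $k\geq1$, the functions $a_k,\bar a_k$ first occur in $V_{2k+1}$. The
functions $b_k,\bar b_k$ first occur in $V_{2k+2}$, and they do so through
the term
\begin{equation}\label{first}
\Big(\frac{E^2}4+\frac1{2k+2}\Big)(b_k\bar b+b\bar b_k).
\end{equation}
To this coefficient $f$ contributes $\frac14(E^2+4)$, $\ga$ contributes
$-\frac{2k+1}{2k+2}$, and $\varpi$ contributes nothing. Since $M\neq0$,
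the coefficient of $y^{-1}$ in $\ka$ vanishes for at most one $E>2$. We
exclude that value.

\subsection{Extension of Killing tensors via prolongation}\label{2.3}
Let $\Cal M$ be the ring of germs at $+\infty$ of complex valued analytic
functions of a real variable $y$, and put
$$
\Cal R=\Cal M((v^{-1/2}))[P,P^{-1},\ell].
$$
A \textit{formal integral} is a solution $F\in\Cal R$ of \eqref{DF} which
is even or odd in $P$ and does not lie in $\C[\ell]$.

We use the prolongation of the Killing equation in the following form,
see \cite{Wolf,BCEG}. If $K$ is a Killing tensor of rank $k$, then
$\nabla^{k+1}K$ is a universal linear combination of contractions of the
tensors $\nabla^i\mathrm{Riem}\otimes\nabla^jK$ with $i+j=k-1$. Hence
$(K,\dots,\nabla^kK)$ is parallel for a linear connection. Parallel
transport for such a connection is used in \cite{CG} to extend solutions
to a boundary at infinity. In our case the boundary is complex and the
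connection has logarithmic poles along it.

\begin{prop}\label{prop:extend}
Suppose that there is a non--trivial invariant Killing tensor, possibly
complex valued, near some point of the end off the axis. Then a formal
integral exists for all but finitely many $E$.
\end{prop}
\begin{proof}
Write $u=re^{i\vartheta}$ and $v=re^{-i\vartheta}$, and consider the
orthonormal frame
$$
f^{-1/2}\partial_t,\quad f^{1/2}e^{-\ga}\partial_r,\quad
f^{1/2}e^{-\ga}r^{-1}\partial_\vartheta,\quad
f^{1/2}\rho^{-1}(\partial_\varphi-\omega\partial_t).
$$
Let $\Cal O$ be the ring of convergent power series in $x_1=u^{-1/2}$ and
$x_2=(u/v)^{1/2}$. It is preserved by $u\partial_u$ and $v\partial_v$, and
it contains $f^{\pm1/2}$ and $\ga$. It also contains the values of
$d\rho/\rho$ and $d\omega/\rho$ on these two vector fields. So the
structure functions of the frame lie in $r^{-1}\Cal O$, and the components
of $\nabla^i\mathrm{Riem}$ lie in $r^{-i-2}\Cal O$. Consequently, the
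column $Z$ of components of the tensors $r^j\nabla^jK$, $j\leq k$,
satisfies
\begin{equation}\label{pfaff}
u\partial_uZ=C_1Z,\qquad v\partial_vZ=C_2Z
\end{equation}
for matrices $C_1,C_2$ over $\Cal O$. These matrices are holomorphic on a
covering of the connected set $\{|u|,|v|>r_0,\ u\neq v\}$.

By parallel transport and the identity theorem, each local solution of
\eqref{pfaff} continues as a solution along every path in this set. On a
small bidisc in $(x_1,x_2)$ with the axes removed, the solutions form a
finite dimensional space with two commuting monodromy operators. By
Gronwall's inequality they grow at most polynomially in sectors. Removing
the monodromy by matrix powers of $x_1$ and $x_2$ therefore leaves
meromorphic functions. Let $\Cal K$ be the field of convergent Laurent
series in $y^{-1/2}$. We conclude that $F$ is a finite sum of terms
$$
u^\lambda v^\mu(\log u)^i(\log v)^jF_{\lambda\mu ij},\qquad
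F_{\lambda\mu ij}\in\Cal K((v^{-1/2}))[P,P^{-1},\ell].
$$
Since $K$ is non--trivial and homogeneous, $F$ lies in $\C[\ell]$ for only
finitely many $E$. We exclude these.

Equation \eqref{DF} respects the parity in $P$ and the class of
$(\lambda,\mu)$ modulo $\frac12\mathbb Z^2$. It also commutes with the
formal derivatives by $\log u$ and $\log v$. Passing to a component and
applying these derivatives, we reach a solution $F\notin\C[\ell]$ whose
two formal derivatives lie in $\C[\ell]$. By \eqref{coeff} its top
coefficient $F_d$ is independent of $v$, so $\mu\in\frac12\mathbb Z$. Thus
$F\in\Cal R$, unless $F$ is even in $P$, $\lambda=0$, and $F_0$ contains a
term $T\log v$ with $0\neq T\in\C[\ell]$.

To rule this out, fix a value of $\ell$ with $T\neq0$, and let $d$ be the
top degree for that value. Then $d\geq2$. If $d=2$, the coefficient of
$v^{-1}$ in \eqref{coeff} gives $T\ka=(\ka^2F_2)'$. If $d>2$, it gives
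$F_d=c\ka^{-d}$ for a constant $c$. In that case
$\Psi=(F/c)^{1-1/d}$ is a Laurent series in $P^{-1}$ which satisfies
\eqref{coeff}. Logarithms first appear in $\Psi_{-1}$, where the
coefficient of $\log v$ is a non--zero multiple of $\ka$, and we have
$\partial_v\Psi_{-1}=(\Om\Psi_1)'$. In both cases $\ka$ is the derivative
of an element of $\Cal K$. This is impossible, since its coefficient of
$y^{-1}$ is non--zero.
\end{proof}

We will use two gradings of $\Cal R$. In both, $v^{1/2}$ and $P$ have
weight $1$ and functions of $y$ have weight $0$. The weight of $\ell$ is
$2$ in the \textit{first grading} and $0$ in the \textit{second}. We write
$F=F^0+F^1+\dots$, where $F^0$ is the part of highest weight and the
weight of $F^i$ is lower by $i$. Each $F^i$ is a Laurent polynomial in
$v^{1/2}$ and $P$. In the second grading $\Om^0=-1$ and
$\Om^i=V_iv^{-i/2}$. In the first grading, with $B:=E\de$,
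\begin{equation}\label{Omi}
\begin{gathered}
\Om^0=-1+\ell^2v^{-2},\qquad \Om^1=Av^{-1/2}+\ell Bv^{-3/2},\\
\Om^2=\ka v^{-1}+2\ell En\,v^{-2}+
\ell^2\big(2u-\tfrac12(a\bar a-b\bar b)\big)v^{-3}.
\end{gathered}
\end{equation}
Put $\tau=v+\ell^2/v$ in the first grading and $\tau=v$ in the second.
Then the leading part of the operator in \eqref{DF} is
$$
D_0=\partial_v+\tau_vP^{-2}\partial_y,\qquad\text{which kills }P
\text{ and }w:=y-\tau P^{-2}.
$$
Substituting $y=w+\tau P^{-2}$ and expanding in powers of $P^{-1}$
preserves the bracket and turns $D_0$ into $\partial_v$. We denote by
$\Res$ the coefficient of $v^{-1}$ after this substitution. In particular,
$\Res\circ D_0=0$.

\begin{lemma}\label{lem:free}
The kernel of $D_0$ on $\Cal R$ is $\C[w,P,P^{-1},\ell]$. In the second
grading, the coefficients of any $Y\in\Cal R$ arise from those of $D_0Y$
by taking linear combinations and primitives.
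\end{lemma}
\begin{proof}
The coefficient of $P^j$ in $D_0Y$ is $\partial_vY_j+\tau_vY_{j+2}'$.
Working upwards from the lowest power of $P$ gives the second claim. It
also shows that $Y$ is polynomial in $y$ if $D_0Y=0$. The substitution
then proves the first claim.
\end{proof}

\subsection{The gravitational data}\label{2.4}
In this and the next two sections we assume that there is a formal
integral $F$ for all but finitely many $E$. In either grading, $G:=F^0$ is
a polynomial in $w$, $P^{\pm1}$ and $\ell$. After subtracting an element
of $\C[\ell]$ from $F$, we may assume that no monomial of $G$ is a
constant times a power of $\ell$. Since $F$ is even or odd in $P$, the
part $F^i$ has the parity of $i$ in $v^{1/2}$.

\begin{lemma}\label{lem:second}
In either grading, the top term of $G$ with respect to $P$ is
$c(\ell)N(w)P^d$, where $d>0$ and $N=\ka^{-d}$ is a polynomial. For the
polynomial $N$ obtained in the first grading, the space
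$\ka\,\C[y,N^{-1},\ka^2]$ contains the functions
$$
R_1=2En'+E(E^2+4)(a'\bar a-a\bar a'),\qquad
R_2=\tfrac18E^4(3\si'^2-\si\si'')+\dots,
$$
where the dots stand for a polynomial in $E$ of degree at most three whose
coefficients depend only on the end.
\end{lemma}
\begin{proof}
Put $h_i=\Om^i/P$. Then
$$
D_0F^1+\{G,h_1\}=0,\qquad D_0F^2+\{F^1,h_1\}+\{G,h_2\}=0.
$$
After the substitution, $h_1$ is odd in $v^{1/2}$. So it has a unique odd
primitive $\chi$ with respect to $v$, and $F^1=-\{G,\chi\}$. Integration
by parts and the Jacobi identity give
$\Res\{\{G,\chi\},\chi_v\}=\frac12\{G,\Res\{\chi,\chi_v\}\}$. Hence the
residue of the second equation is
\begin{equation}\label{GR}
\{G,R\}=0,\qquad R:=\Res\big(h_2-\tfrac12\{\chi,h_1\}\big)
=\sum_{k\geq0}R_k(w)P^{-2k-1}.
\end{equation}
Here $R_0=\ka$. If $G_dP^d$ is the top term of $G$, then \eqref{GR} gives
$\ka G_d'+d\ka'G_d=0$, so $G_d=c(\ell)\ka^{-d}$. This is a polynomial and
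$\ka$ decays like $y^{-1}$, so $d\geq0$. Our normalization excludes $d=0$.

Now take the first grading and put $\ell=1$. From \eqref{Omi} we get
$R_1=2En'-2(AB'-A'B)$, which is the stated expression. The only terms of
degree four in $E$ in $R_2$ are those quadratic in $A$. For $B=0$ we have
\begin{align*}
h_1&=Av^{-1/2}P^{-1}+A'(v^{1/2}+v^{-3/2})P^{-3}+\dots,\\
\chi&=2Av^{1/2}P^{-1}+A'(\tfrac23v^{3/2}-2v^{-1/2})P^{-3}+\dots,
\end{align*}
so these terms add up to $2(3A'^2-AA'')$, as claimed.

Finally, the top term of any series in $P^{-1}$ that commutes with $G$ is
a constant multiple of a power of $\ka/P$. Subtracting successively, we
write $R$ as a series in odd powers of $G^{-1/d}$ with constant
coefficients. The coefficients of these powers lie in
$\ka\,\C[w,N^{-1},\ka^2]$.
\end{proof}

Next we use the fact that $F^1$ involves only finitely many powers of $P$.

\begin{lemma}\label{lem:centres}
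The function $a$ is a finite linear combination of functions
$(y-c)^{-k-1/2}$, with $c\in\C$ and integers $k\geq0$.
\end{lemma}
\begin{proof}
Use the first grading, and put $\ell=1$ and $s=v^{1/2}$. Define
$$
w_\pm=w\pm2P^{-2},\qquad x_\pm=(s\mp s^{-1})/P,\qquad \psi_\pm=A\pm B.
$$
Then $x_\pm^2=y-w_\pm$. At fixed $w$ and $P$ we have
$h_1dv=\psi_+dx_++\psi_-dx_-$. Therefore
$$
\chi=\chi_++\chi_-,\qquad\chi_\pm=\int_0^{x_\pm}\psi_\pm(w_\pm+x^2)\,dx.
$$
This converges for $y$ near a large real number, $\frac12<|s|<2$, and
large $P$. View $\chi_\pm$ as a function of $y$ and $w_\pm$. Its partial
derivatives are $\psi_\pm(y)/(2x_\pm)$ and $H_\pm(y,w_\pm)/x_\pm$, where
$H_\pm$ is holomorphic near the diagonal. Equality of the mixed
derivatives gives
\begin{equation}\label{abel}
(y-\zeta)\,\partial_yH_\pm(y,\zeta)-\tfrac12H_\pm(y,\zeta)=\tfrac14\psi_\pm(y).
\end{equation}
By the chain rule,
$$
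-F^1=\sum_\pm x_\pm^{-1}\big(\{G,w_\pm\}H_\pm+\tfrac12\{G,y\}\psi_\pm\big).
$$
At fixed $y$ and $P$, both expressions in parentheses are invariant under
$s\mapsto-s$ and $s\mapsto s^{-1}$. The latter map changes the sign of
$x_+$ and fixes $x_-$. So each of the two expressions is a Laurent
polynomial in $s$ and $P$, and hence a polynomial in $P^{\pm1}$ and
$\tau=P^2(y-w_\pm)\pm2$. Thus $\{G,w_\pm\}H_\pm$ is a polynomial in
$w_\pm$ and $P^{\pm1}$, with coefficients depending on $y$. In these
variables, the top coefficient of $\{G,w_\pm\}$ is a non--zero multiple of
$N(w_\pm)$. It follows that $N(\zeta)H_\pm(y,\zeta)$ is a polynomial in
$\zeta$.

Insert the partial fraction expansion
$$
H_\pm=\sum_{j\geq0}e_j(y)\zeta^j+\sum_c\sum_{j\geq1}e_{c,j}(y)(\zeta-c)^{-j}
$$
into \eqref{abel}. For $j\geq1$ this gives
$$
e_{j-1}'=ye_j'-\tfrac12e_j,\qquad
(y-c)e_{c,j}'-\tfrac12e_{c,j}=e_{c,j+1}'.
$$
By downward induction, the $e_j$ are polynomials and the $e_{c,j}$ are
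linear combinations of the $(y-c)^{1/2-k}$ with $k\geq0$. The remaining
equation is $\frac14\psi_\pm=ye_0'-\frac12e_0-\sum_ce_{c,1}'$. Since $a$
is a linear combination of $\psi_+$ and $\psi_-$ and vanishes at infinity,
the claim follows.
\end{proof}

\begin{prop}\label{prop:grav}
There is an $\al\in\C$ such that, with $\Delta=(y-\al)(y-\bar\al)$,
$$
a=M(y-\al)^{-1/2},\qquad b\bar b=|Q|^2\Delta^{-1/2}.
$$
If $Q\neq0$, then $\Lambda:=b'/b-\bar b'/\bar b$ lies in
$\C[y,\Delta^{-1}]$ and is $O(y^{-2})$ at infinity.
\end{prop}
\begin{proof}
By Lemma \ref{lem:second}, $\ka$ is algebraic and none of its branches has
a zero in $\C$. Using two values of $E$, we see that $a\bar a$ and
$b\bar b$ are algebraic. If $b\bar b/(a\bar a)$ were not constant, it
would attain all but finitely many values at finite points where $a\bar a$
is regular. For a suitable $E$, the value $6(E^2+1)/(E^2+2)$ would then
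give a zero of $\ka$. So the ratio is the constant $|Q|^2/M^2$, and
$$
a\bar a=M^2\prod_c(y-c)^{-e_c}\qquad\text{with }e_c\geq0,\quad\sum_ce_c=1.
$$

Call the points $c$ that occur in Lemma \ref{lem:centres} the centres of
$a$. Their conjugates are the centres of $\bar a$. At a common centre we
have $e_c\geq1$, with equality only if both functions have a pole of order
$\frac12$ there. At a centre of just one of them, the other is
holomorphic, so $e_c\in\frac12+\mathbb Z$ and $e_c\geq\frac12$. Hence $a$
has exactly one centre $\al$, and $a\bar a=M^2\Delta^{-1/2}$. If $\al$ is
real, this already gives the formula for $a$.

Now $R_1$ and $R_2$ lie in $\Cal V=\Delta^{-1/2}\C[y,\Delta^{-1}]$ for
infinitely many $E$. So their coefficients as polynomials in $E$ lie in
$\Cal V$, and in particular $3\si'^2-\si\si''$ does. If $\al$ is not real,
then $\Delta^{1/2}$ is irrational. Hence the rational part of this
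function vanishes:
$$
(3a'^2-aa'')+(3\bar a'^2-\bar a\bar a'')=0.
$$
If $a$ has a pole of order $\mu$ at $\al$, the most singular term there is
a non--zero multiple of $\mu(2\mu-1)$. Thus $\mu=\frac12$, and the formula
for $a$ follows.

Finally, $R_1\in\Cal V$ and \eqref{un} give $b'\bar b-b\bar b'\in\Cal V$.
The decay of $\Lambda$ follows from $b=Qy^{-1/2}(1+O(y^{-1}))$.
\end{proof}

\subsection{The rotating case}\label{2.5}
It remains to find $\Lambda$. If $\al$ is not real, then $\de\neq0$, and
the term $E^2\de\,n$ in \eqref{V} makes $\Lambda$ visible in $V_3$.

\begin{prop}\label{prop:rot}
If $Q\neq0$ and $\al$ is not real, then $b=Q(y-\al)^{-1/2}$.
\end{prop}
\begin{proof}
We mark by hats the objects belonging to the Kerr--Newman end with
parameters $M,Q,\al$. By Proposition \ref{prop:grav} it suffices to show
that $\Lambda=\hat\Lambda$. Suppose not. The difference is rational and
vanishes at infinity, so it has a pole at $\al$ or $\bar\al$. As it
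changes sign under conjugation, it has a pole at both. By \eqref{un}, near
$\al$ the function $n-\hat n$ is a constant plus an odd Laurent series in
$(y-\al)^{1/2}$ which has a pole. Hence the expansion of
$$
\phi:=(a-\bar a)(n-\hat n)
$$
at $\al$ contains a negative integer power of $y-\al$. Let $(y-\al)^{-k}$
be the lowest such power.

Carter's tensor and Proposition \ref{prop:extend} provide formal integrals
$\hat F$. We use the second grading, two distinct values of $E$, and a
generic value of $\ell$. Taking powers and constant multiples, Lemma
\ref{lem:second} lets us assume that, for both values of $E$, the
integrals $F$ and $\hat F$ are even in $P$ and have the same leading part
$G=N(w)P^d$, with $N=\Delta^{d/2}$.

Since $V_1=\hat V_1$ and $V_2=\hat V_2$, Lemma \ref{lem:free} and parity
give $F^1=\hat F^1$, and then $F^2-\hat F^2\in\C[w]P^{d-2}$. The next
equation is
$$
D_0(F^3-\hat F^3)=-\{F^2-\hat F^2,Av^{-1/2}/P\}
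-\{G,(V_3-\hat V_3)v^{-3/2}/P\}.
$$
By \eqref{V}, $V_3-\hat V_3$ is the sum of $E^2\phi$ and of $E^2+4$ times
a function which is independent of $E$. We eliminate that function between
the two values of $E$. This produces a polynomial $N_1$ and an element
$Y\in\Cal R$ of weight $d-3$, odd in $v^{1/2}$, with
\begin{equation}\label{Y}
D_0Y=-\{N_1(w)P^{d-2},\si v^{-1/2}/P\}-\{G,\phi v^{-3/2}/P\}.
\end{equation}
By Lemma \ref{lem:free}, the coefficients of $Y$ continue analytically
along paths which avoid $\al$ and $\bar\al$. Going twice around $\al$
restores $\si$ and $\phi$. So it changes $Y$ by an element of $\ker D_0$
which is odd in $v^{1/2}$, and such an element is zero.

Put $x=v^{1/2}/P=(y-w)^{1/2}$ and $Y=P^{d-3}Z(y,w)$. Then \eqref{Y}
becomes
$$
\partial_yZ=x^{-1}\big(N_1'(\si+2x^2\si')+(d-2)N_1\si'\big)
+x^{-3}\big(N'(\phi+2x^2\phi')+dN\phi'\big),
$$
where $N,N_1$ are evaluated at $w$ and $\si,\phi$ at $y$. By what we have
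just shown, for $w\neq\al$ the right hand side has no term
$(y-\al)^{-1}$. The part involving $\si$ contains no negative integer
powers. In the other part we use
$x^{-3}\phi=2x^{-1}\phi'-2\partial_y(x^{-1}\phi)$ and $N=\Delta^{d/2}$. It
follows that $\phi'W$ has no term $(y-\al)^{-1}$, where
$$
W=2\Delta'(w)x^{-1}+\Delta(w)x^{-3}.
$$
This is a linear relation with constant coefficients between the functions
$\partial_y^lW|_{y=\al}$ of $w$ for $l\leq k$, and the coefficient for
$l=k$ is non--zero. However, $\partial_y^lW|_{y=\al}$ is a non--zero
multiple of
$$
(\al-w)^{-l-1/2}\big(2\Delta'(w)-(2l+1)(w-\bar\al)\big),
$$
and at $w=\al$ the second factor equals $(1-2l)(\al-\bar\al)\neq0$. So
these functions are linearly independent, which is a contradiction.
\end{proof}

\subsection{The non--rotating case}\label{2.6}
Now let $Q\neq0$ and let $\al$ be real. After a translation, $\al=0$. We
want to show that $\Lambda=0$, and throughout this section we assume the
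contrary. Then $\Lambda$ is a polynomial in $y^{-1}$ of some degree
$j\geq2$, and $b$ has an essential singularity at $y=0$. By \eqref{un},
$u$ and $n$ are Laurent polynomials in $y$. The pole of $n$ at $0$ has
order $j$, and
$$
u=u_0y^{-\nu}+\dots,\qquad u_0\neq0,\quad\nu=2j-1\geq3.
$$
We will pass to a limit $y\to0$ in which $v$ is comparable to $u$. For
this we need to know that the essential singularity cancels from the
metric to all orders.

By \eqref{rec}, all $a_k$ and $b_k$ are analytic on $(0,\infty)$. Let
$\Cal N$ be the ring of analytic functions on $(0,\infty)$ whose germ at
$0$ lies in $\C\{y^{1/2}\}[y^{-1},\log y]$. It is closed under derivatives
and primitives.

\begin{lemma}\label{lem:all}
For all $k$, the functions $a_k$, $\bar a_k$, $b_k/b$ and
$\bar b_k/\bar b$ lie in $\Cal N$. So do all coefficients of $\Om$ and of
$F$.
\end{lemma}
\begin{proof}
The first statement holds for $k=0$. Assume it for indices less than $k$.
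Since $b\bar b$, $b'/b$ and $\bar b'/\bar b$ lie in $\Cal N$, equation
\eqref{rec} gives $a_k,\bar a_k\in\Cal N$, as well as $b_k'\in b\Cal N$
and $\bar b_k'\in\bar b\Cal N$. In particular, $V_i\in\Cal N[\ell]$ for
$i\leq2k+1$. In the second grading we have $F^0=c(\ell)w^dP^d$ with $d>0$,
and
\begin{equation}\label{tower}
D_0F^i=-\sum_{l=1}^i\{F^{i-l},V_lv^{-l/2}/P\}.
\end{equation}
By Lemma \ref{lem:free}, $F^i$ has coefficients in $\Cal N$ for
$i\leq2k+1$.

Apply $\Res$ to \eqref{tower} for $i=2k+2$, at a value of $\ell$ with
$c(\ell)\neq0$. If $\psi$ is the $k$th derivative of $V_{2k+2}$, the
result is $y\psi'+(2k+1)\psi\in\Cal N$. Thus
$(y^{2k+1}\psi)'\in\Cal N$, and so $V_{2k+2}\in\Cal N$. By \eqref{first}
we get $b_k\bar b+b\bar b_k\in\Cal N$. Differentiating gives
$b_k\bar b'+b'\bar b_k\in\Cal N$. From these two relations,
$\Lambda b_k\bar b$ and $\Lambda b\bar b_k$ lie in $\Cal N$. Since
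$\Lambda$ is invertible in $\C\{y\}[y^{-1}]$, this completes the
induction. The second statement has been proved along the way.
\end{proof}

\begin{prop}\label{prop:nonrot}
If $Q\neq0$ and $\al$ is real, then $b=Q(y-\al)^{-1/2}$.
\end{prop}
\begin{proof}
We keep the assumption $\Lambda\neq0$ and derive a contradiction. Expand
all coefficients at $y=0$, and assign orders to monomials by
\begin{gather*}
\ord y=1,\qquad\ord\log y=0,\qquad\ord b=\ord\bar b=-\tfrac12,\\
\ord v=-\nu,\qquad\ord P=-j,\qquad\ord\ell=\tfrac14-\nu.
\end{gather*}
The order of a series is the infimum of the orders of its terms.
Differentiation by $y$ lowers the order by at most $1$ on $\Cal N$, and by
exactly $j$ on $b\Cal N$ and $\bar b\Cal N$.

We first claim that $a_k$, $b_k$ and their conjugates have order at least
$-\frac12-k\nu$. Equivalently, the four potentials have order at least
$j-1$. Assume this for indices less than $k$, and truncate the potentials
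accordingly. Then $yJ_y$, $vJ_v$ and $\Theta-1$ have positive order, while
$u/v$ and $yu'/v$ have order zero. So \eqref{rec} gives
$\ord a_k'\geq-\frac32-k\nu$ and $\ord b_k'\geq-\frac12-j-k\nu$, and the
claim follows.

By the $v$--equations in \eqref{quad}, the series $f-1$, $\ga-\ga_0$ and
$(\varpi-n)/v$ now have order at least $j-1\geq1$. The same holds for
$n/v$. Hence \eqref{Om} gives
\begin{equation}\label{limit}
\Om=-1+\frac{\ell^2}{(v-u_0y^{-\nu})^2}+(\text{terms of order at least }1),
\end{equation}
and the middle term has order $\frac12$.

Next, the order of $F$ is finite. The operator
$D_0=\partial_v+P^{-2}\partial_y$ is homogeneous of order $\nu$, and the
brackets in \eqref{tower} raise orders by at least $\nu$. Suppose that
$F^0,\dots,F^{i-1}$ have order at least $\mu$, while $F^i$ does not. Then
the part of $F^i$ of lowest order lies in $\ker D_0$, and so in
$\C[w,\ell]P^{d-i}$. Since $\ord w=1$ and the degree of $F$ in $\ell$ is
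finite, this part has non--negative order once $i$ exceeds some $i_0$.
Thus any $\mu\leq0$ which bounds the orders of $F^0,\dots,F^{i_0}$ from
below also bounds the order of $F$.

Remove from $F$ the terms of its expansion which lie in $\C[\ell]$, and
let $G_*$ be the part of lowest order of what remains. Then $D_0G_*=0$. So
$G_*$ is a polynomial in $w$, $P^{\pm1}$ and $\ell$ which does not lie in
$\C[\ell]$. Take the part of \eqref{DF} whose order is higher by
$\frac12$, and apply $\Res$. By \eqref{limit} we get $\{G_*,R_*\}=0$,
where
$$
R_*=P^{-1}\Res(v-u_0y^{-\nu})^{-2}
=\sum_{k\geq1}\frac{P^{-2k-3}}{k!}\,\partial_w^{k+1}(u_0w^{-\nu})^k.
$$
By Lagrange inversion, this series converges for large $P$ and equals
$P^{-3}\partial_w^2Y$, where $Y$ is the solution near $w$ of
\begin{equation}\label{lagr}
w=Y-u_0P^{-2}Y^{-\nu}.
\end{equation}

Some coefficient $\Gamma(w,P)$ of $G_*$ with respect to $\ell$ is
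non--constant. It is homogeneous for our orders and satisfies
$d\Gamma\wedge dR_*=0$. Also $R_*$ is homogeneous, of order $3j-1\neq0$.
Contracting with $w\partial_w-jP\partial_P$ gives
$$
\ord(\Gamma)\,\frac{dR_*}{R_*}=(3j-1)\,\frac{d\Gamma}{\Gamma}.
$$
Hence $\ord\Gamma\neq0$, and for fixed $P$ the function
$w\,\partial_wR_*/R_*$ is rational in $w$.

Now let $Y$ run from $\infty$ to $0$, avoiding the critical points of
\eqref{lagr}. At both ends $w$ tends to infinity. At the first end $R_*$
behaves like $w^{-2-\nu}$, and at the second like $w^{-2-1/\nu}$. So our
rational function has the two limits $-2-\nu$ and $-2-1/\nu$ at infinity.
This contradicts $\nu\geq3$.
\end{proof}

\subsection{The main result}\label{2.7}
We can now combine these results and remove the assumption of invariance.

\begin{thm}\label{thm:main}
For an asymptotically flat, stationary, axisymmetric electrovacuum end of
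non--zero mass, as defined in Section \ref{2.1}, the following conditions
are equivalent.
\begin{itemize}
\item There is a Killing tensor, of any rank, which is not a polynomial in
the metric and the Killing fields $\partial_t$ and $\partial_\varphi$.
\item The metric and the Maxwell field are those of a Kerr--Newman end,
possibly with magnetic charge.
\end{itemize}
\end{thm}
\begin{proof}
Carter's tensor gives one implication. For the other, suppose first that
there is a non--trivial invariant Killing tensor as in Proposition
\ref{prop:extend}. Then Proposition \ref{prop:grav} gives
$a=M(y-\al)^{-1/2}$, and it gives $b=0$ if $Q=0$. If $Q\neq0$, then
$b=Q(y-\al)^{-1/2}$ by Propositions \ref{prop:rot} and \ref{prop:nonrot}.
By Lemma \ref{lem:data} the end is Kerr--Newman.

It remains to show that all Killing tensors are trivial if all local
invariant ones are. The fields $\partial_t$ and $\partial_\varphi$ act by
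commuting operators on the finite dimensional space of complex Killing
tensors of a given rank. Let $K=e^{\lambda t+\mu\varphi}K_0$ be a joint
eigenvector. The isometry $(t,\varphi)\mapsto(-t,-\varphi)$ produces one
with the opposite eigenvalues. The product of the two is invariant, hence
trivial, and it is non--zero. So for generic $E,L,m$, the function $K_0$
is an invertible Laurent polynomial in $p_u$ on the mass shell, that is, a
monomial. Differentiation along the geodesic flow changes its degree by
$\pm1$, whereas $\dot t$ and $\dot\varphi$ do not involve $p_u$. Thus
$\dot K=0$ forces $\lambda\dot t+\mu\dot\varphi=0$ on an open set of
velocities, and $\lambda=\mu=0$. Both operators are therefore nilpotent.
As $\varphi$ is periodic, $\partial_\varphi$ acts by zero.

If $\partial_t$ does not act by zero, there is a Killing tensor
$K=Tt+K_0$, where $T\neq0$ is trivial and $K_0$ is independent of $t$ and
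$\varphi$. Changing the signs of $t,\varphi,p_\rho,p_z$ maps Killing
tensors to Killing tensors, so we may assume that $K_0$ is odd in
$(p_\rho,p_z)$. Using \eqref{pfaff}, continue $K$ along a large circle in
the complex $r$--plane. The metric is single valued there, so $K$ changes
by an invariant Killing tensor. This tensor is trivial and odd in
$(p_\rho,p_z)$, hence zero.

On the other hand, put $k^2=E^2-m^2>0$. On the mass shell,
$$
p_r=k+\frac{M(2E^2-m^2)}{kr}+O(r^{-2}),
$$
and this is holomorphic in $r^{-1}$, $\vartheta$ and $p_\vartheta$ off the
axis. With $r$ as a parameter, Hamilton's equations for $\vartheta$ and
$p_\vartheta$ have right hand sides $O(r^{-2})$. So they have solutions
which are holomorphic at $r=\infty$. Along such a geodesic, $K$ is
constant and $K_0$ is single valued. But $dt/dr=\partial p_r/\partial E$
contains the term $ME(2E^2-3m^2)k^{-3}r^{-1}$. For generic $E,L,m$ the
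function $Tt$ is therefore not single valued, a contradiction. Hence every
Killing tensor is invariant, and so trivial.
\end{proof}

We close with some consequences.

\begin{cor}\label{cor}
Consider an end as in Theorem \ref{thm:main}.

(1) If it has a non--trivial Killing tensor of some rank, then it has an
invariant non--trivial one of rank two. All its multipole moments about
the centre of mass are then determined by the mass, the angular momentum
and the charges.

(2) If it is not Kerr--Newman, then for test particles of any fixed
charge, every first integral which is polynomial in the velocities is a
polynomial in the squared mass, the energy and the axial angular momentum.

(3) A Majumdar--Papapetrou solution with finitely many, and at least two,
black holes on a line has only trivial Killing tensors.
\end{cor}
\begin{proof}
Part (1) is immediate. In (2), the part of highest degree of an integral
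of the Lorentz force equation is a Killing tensor, and hence trivial.
Subtract the corresponding polynomial in the three conserved quantities
and use induction on the degree. In (3) we have
$\xi=q=\sum m_i(\rho^2+(z-z_i)^2)^{-1/2}$ with $m_i>0$ and distinct real
$z_i$. This is an asymptotically flat end with $y=u$ and
$a=\sum m_i(y-z_i)^{-1/2}$, so it is not Kerr--Newman.
\end{proof}

\end{document}
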